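\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{THM}{Theorem}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{DEF}[THM]{Definition}
\newtheorem*{REM}{Remark}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\cY{\mathcal{Y}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\k{{\bf k}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
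\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Degenerations of multigraded domains]{On degenerations of multigraded domains to $T$-varieties of small complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh, Manon and Murata proved that a positively graded domain of dimension $s$, finitely generated over an algebraically closed field of characteristic $0$, has a homogeneous valuation of rank $s-1$ with finitely generated associated graded algebra. We extend this to multigraded domains over any infinite field: rank at least $s-1$ can be reached whenever there are $s$ homogeneous parameters whose degrees span a simplicial cone. Over a Hilbertian field we reach rank $s$, with no condition on the degrees. Both bounds are optimal. We also find smooth Mori dream spaces whose Cox rings have no homogeneous degeneration of complexity one. For a single grading, we show that the complexity-one degeneration can be chosen to preserve depth and regularity, which bounds the degrees in a Khovanskii basis.
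\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
We work over an infinite field $\k$ of any characteristic. By a \emph{multigraded domain} we mean a finitely generated $\k$-domain $R=\bigoplus_{u\in\Lambda}R_u$, graded by a lattice $\Lambda$, such that $R_0=\k$ and some linear form on $\Lambda$ is positive on every $u\neq0$ with $R_u\ne0$. This paper gives optimal bounds for the number
$$\kappa(R)=\min\{\dim R-\rank v \mid v \text{ a homogeneous valuation, } \gr_v(R)\text{ finitely generated}\}.$$
Here the rank includes the contribution of the grading (Section \ref{subsec-val}). Such a valuation gives a flat degeneration of $\Spec R$ over $\A^1$, with integral fibers, which is equivariant for the torus of the grading. The special fiber carries a torus action of complexity $\dim R-\rank v$.

The main theorem of Kaveh, Manon and Murata \cite[Theorem 2]{KMM} gives $\kappa(R)\le1$ when $\Lambda=\Z$ and $\k$ is algebraically closed of characteristic $0$. Thus every polarized variety degenerates to a complexity-one $T$-variety. Larger lattices appear as soon as one wants to keep a torus action that is already present, to treat several line bundles with one valuation, or to degenerate a Cox ring. We will see that the bound $\kappa(R)\le 1$ then fails. The correction term measures the failure of homogeneous Noether normalization.

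\begin{DEF}\label{def-intro}
A \emph{parameter sequence} of length $s$ in $R$ is a sequence $h=(h_1,\dots,h_s)$ of homogeneous elements of nonzero degree with $\dim R/(h)=\dim R-s$. It is \emph{simplicial} if the cone generated by the $\deg h_i$ is simplicial. We write $\delta(R)$ for the minimum of $\dim R-s$ over all parameter sequences.
\end{DEF}

Our main result is the following (Theorem \ref{th-main}).

\begin{THM}\label{th-intro-main}
Let $R$ be a multigraded domain with a parameter sequence of length $s$.
\begin{itemize}
\item[(a)] If the sequence is simplicial, then $R$ has a homogeneous valuation $v$ of rank at least $s-1$ with $\gr_v(R)$ finitely generated.
\item[(b)] If $\k$ is Hilbertian, then $R$ has such a valuation of rank at least $s$, whether or not the sequence is simplicial. That is, $\kappa(R)\le\delta(R)$.
\end{itemize}
\end{THM}

For $\Lambda=\Z$ one can take $s=\dim R$. Part (a) is then the bound of \cite{KMM}, now in every characteristic, as those authors expected. Part (b) says that over a number field, or over $\C(t)$, every positively graded domain has a \emph{full rank} valuation with a finite Khovanskii basis. The special fiber is then integral over $\k$, but it need not be geometrically integral.

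The simplicial hypothesis costs nothing in two basic situations (Section \ref{sec-multiproj}).

\begin{CORO}\label{cor-intro}
We have $\kappa(R)\le\delta(R)+1$ in each of the following cases.
\begin{itemize}
\item[(i)] The lattice $\Lambda$ has rank at most $2$.
\item[(ii)] $R$ is the multihomogeneous coordinate ring of an $n$-dimensional variety $Y\subset\P^{N_1}\times\dots\times\P^{N_r}$, or a finite $\Z^r$-graded extension of it.
\end{itemize}
In case \textup{(ii)}, $\delta(R)=n-d_1-\dots-d_r$, where $d_i$ is the generic fiber dimension of the projection of $Y$ that forgets the $i$-th factor.
\end{CORO}

For example, let $Y$ be a finite cover of a product of projective spaces. Then $\delta=0$, and a single valuation degenerates $Y$ to complexity at most one for all the polarizations $\O(u_1,\dots,u_r)$.

The bounds are attained for every value of $\delta$. For $\delta=0$ this is shown by the curves in \cite[Section 3]{KMM}. The remaining values are covered by the next theorem (Section \ref{sec-lower}).

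\begin{THM}\label{th-intro-sharp}
For each $m\ge1$ the following rings exist, all of them as in Corollary \ref{cor-intro}\textup{(ii)}.
\begin{itemize}
\item[(1)] Over any field $\k\supset\C$, a normal $\Z^2$-graded domain of dimension $m+2$ with $\kappa(R)=\delta(R)=m$.
\item[(2)] Over $\C$, a normal $\Z^3$-graded domain with $\delta(R)=m$ and $\kappa(R)=m+1$.
\item[(3)] The Cox ring of a smooth complex projective variety of dimension $3m$, which is a factorial complete intersection with $\kappa(R)=\delta(R)=m$.
\end{itemize}
\end{THM}

Part (2) shows that Theorem \ref{th-intro-main}(a) is optimal, and part (1) with $\k=\C(t)$ does the same for Theorem \ref{th-intro-main}(b). The rings in (1) have no nontrivial degeneration by a homogeneous valuation at all. By (3), there is no uniform bound on $\kappa$ even for Cox rings of smooth Mori dream spaces.

We also strengthen the conclusion of \cite[Theorem 2]{KMM} in its original setting, and make it effective (Section \ref{sec-single}).

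\begin{THM}\label{th-intro-reg}
Let $\k$ be algebraically closed, let $\Lambda=\Z$, and let $R$ be positively graded of dimension $d+1\ge2$. Then $R$ has a homogeneous valuation $v$ of rank $d$ such that $\gr_v(R)$ is finitely generated and has the same depth and the same Castelnuovo--Mumford regularity as $R$. If $R$ is generated in degree $1$ and $m_0=\max\{1,\reg R\}$, we can also arrange that:
\begin{itemize}
\item[(1)] $(R,v)$ has a Khovanskii basis in degrees at most $m_0$;
\item[(2)] for each $m\ge m_0$, the $m$-th Veronese embedding of $\Proj R$ degenerates inside its own projective space to the complexity-one $T$-variety $\Proj\gr_v(R)$.
\end{itemize}
\end{THM}

\begin{REM}
We do not know whether the simplicial hypothesis can be removed from Theorem \ref{th-intro-main}(a) over an algebraically closed field. The question arises only for lattices of rank at least $3$.
\end{REM}

\begin{REM}
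Cutting by an irreducible hypersurface and concatenating valuations is the method of \cite{KMM}; see also \cite{AKL}. Our new step is to enlarge the ring after each cut, using the Cox ring \cite{Cox} of a binomial hypersurface, so that it again has a long parameter sequence. The use of Hilbert irreducibility in place of Bertini's theorem in dimension one also appears in Koll\'ar's Bertini--Hilbert dimension of a field \cite{Kollar}.
\end{REM}

\begin{REM}
Full rank valuations on multigraded domains are studied by Ilten and Manon \cite{IM} and by Ilten and Wrobel \cite{IW}, who give criteria for a given valuation to have a finite Khovanskii basis. For Mori dream spaces, see \cite{PU} and Remark \ref{rem-PU}. Theorem \ref{th-intro-reg} extends the Cohen--Macaulay case treated in \cite[Section 4]{KMM}. It is an analogue, with integral special fiber, of the theorems of Bayer and Stillman \cite{BS} and Trung \cite{Trung} on generic initial ideals.
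\end{REM}

Section \ref{sec-prelim} fixes notation and recalls how a valuation gives a family. Section \ref{sec-stages} proves Theorem \ref{th-intro-main}, using a lemma that is deferred to the appendix, and Section \ref{sec-multiproj} computes $\delta$ for multiprojective varieties. Section \ref{sec-lower} develops two obstructions, one from zero-cycles and one from $\Pic^0$, and proves Theorem \ref{th-intro-sharp}. Section \ref{sec-single} proves Theorem \ref{th-intro-reg}.

\section{Preliminaries on parameters, valuations and Rees algebras}\label{sec-prelim}

\subsection{Complexity and parameter sequences}\label{subsec-param}
Let $R$ be a multigraded domain. Write $\Lambda_R$ for the group generated by the degrees occurring in $R$, and $K(R)$ for the field of quotients of homogeneous elements of equal degree. Inverting all nonzero homogeneous elements gives a Laurent polynomial ring $K(R)[\Lambda_R]$. The \emph{complexity} of $R$ is
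$$c(R)=\trdeg_\k K(R)=\dim R-\rank\Lambda_R.$$

Let $h$ be a parameter sequence of length $s$. By Krull's theorem every subsequence is a parameter sequence, so a prime of height $e$ contains at most $e$ of the $h_i$. The fiber of $h:\Spec R\to\A^s$ over the origin has codimension $s$, so the $h_i$ are algebraically independent. Replacing the $h_i$ by positive powers or nonzero scalar multiples gives another parameter sequence. The \emph{excess} of $h$ is
$$\rho(h)=s-\dim\textup{span}_\Q(\deg h_1,\dots,\deg h_s).$$

\subsection{Homogeneous valuations}\label{subsec-val}
It is convenient to define valuations on homogeneous elements only. A \emph{homogeneous valuation} on $R$ is a map $v$ from the nonzero homogeneous elements to an ordered abelian group $\Gamma$ such that $v(\k^*)=0$, $v(fg)=v(f)+v(g)$, and $v(f+g)\ge\min\{v(f),v(g)\}$ whenever $\deg f=\deg g$ and $f+g\neq0$. The algebra
$$\gr_v(R)=\bigoplus_{(u,a)\in\Lambda\times\Gamma}(R_u)_{v\ge a}/(R_u)_{v>a}$$
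is a domain with the same $\Lambda$-graded Hilbert function as $R$. We write $\bar f$ for the initial form of $f$. The \emph{rank} of $v$ is the rank of the group generated by the pairs $(\deg f,v(f))$.

Given a group order on $\Lambda$, the formula $\sum f_u\mapsto\min\{(u,v(f_u))\mid f_u\neq0\}$, with the lexicographic order, defines a homogeneous valuation in the sense of \cite{KMM}. It has the same rank and the same associated graded algebra as $v$.

We call $v$ \emph{finite} if $\gr_v(R)$ is finitely generated, that is, if $(R,v)$ has a finite Khovanskii basis \cite{KM}. In that case $\gr_v(R)$ is a multigraded domain of dimension $\dim R$, and
$$\corank v:=\dim R-\rank v=c(\gr_v(R)).$$
The valuation $v=0$ is finite. Hence every parameter sequence $h$ of length $s$ gives
\begin{equation}\label{equ-trivial}
\kappa(R)\le c(R)\le\dim R-s+\rho(h).
\end{equation}

A homogeneous valuation induces a valuation $\nu(f/g)=v(f)-v(g)$ of $K(R)$, and $\rank v=\rank\Lambda_R+\rank\nu$. The filtrations of the spaces $R_u$, and so the algebra $\gr_v(R)$, depend only on $\nu$. Every valuation $\nu$ of $K(R)$ that is trivial on $\k$ arises in this way: put $v(a\chi^u)=\nu(a)$ on $K(R)[\Lambda_R]$.

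\begin{lemma}\label{lem-compare}
Let $A\subset B$ be multigraded domains, with the inclusion preserving degrees.
\begin{itemize}
\item[(1)] If $B$ is finite over $A$ and $K(A)=K(B)$, then $\kappa(B)\le\kappa(A)$.
\item[(2)] Suppose $A=\bigoplus_{u\in\Lambda'}B_u$ for a sublattice $\Lambda'$. If $v$ is finite on $B$, then $v|_A$ is finite and $\corank(v|_A)\le\corank v$. In particular $\kappa(A)\le\kappa(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $v$ be a homogeneous valuation on $B$ that induces the same valuation of $K(A)$ as a given finite valuation on $A$. The two have the same corank. Split $B$ into finitely many $A$-modules $M$ according to the class of the degree modulo $\Lambda_A$. Since $K(A)=K(B)$, the ratio of two homogeneous elements of $M$ is a ratio of homogeneous elements of $A$. As $M$ is finitely generated, there is a homogeneous fraction $b\neq0$ such that $bM$ is an ideal of $A$. Multiplication by $b$ identifies $\gr_v(M)$ with an ideal of the Noetherian ring $\gr_v(A)$. So $\gr_v(B)$ is finite over $\gr_v(A)$.

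(2) The algebra $\gr_v(A)$ is the ring of invariants of a diagonalizable group acting on $\gr_v(B)$, so it is finitely generated. Moreover $K(\gr_v(A))\subset K(\gr_v(B))$.
\end{proof}

\subsection{Rees algebras}
The next lemma is a form of \cite[Proposition 5.1]{Anderson}. We include the proof because we need to keep track of the generators.

\begin{lemma}\label{lem-Rees}
Let $g_1,\dots,g_N$ be homogeneous elements of nonzero degree whose initial forms generate $\gr_v(R)$, and let $\Gamma$ be generated by their values. There is a homomorphism $\lambda:\Gamma\to\Z$, preserving the strict inequalities among the $v(g_i)$, such that
$$\cR=\k[t,\tilde g_1,\dots,\tilde g_N]\subset R[t^{\pm1}],\qquad \tilde g_i=t^{-\lambda(v(g_i))}g_i,$$
satisfies $\cR[t^{-1}]=R[t^{\pm1}]$ and $\cR/t\cR\cong\gr_v(R)$, with $\tilde g_i\mapsto\bar g_i$.
\end{lemma}
\begin{proof}
The valuation takes finitely many values on $R_u$. By descending induction on the value, each $0\neq f\in R_u$ is a linear combination of monomials in the $g_i$ of degree $u$ and value at least $v(f)$. In particular the $g_i$ generate $R$.

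Let $F_1,\dots,F_l$ be $(\Lambda\times\Gamma)$-homogeneous generators of the ideal of relations among the $\bar g_i$, and let $a_j$ be the $\Gamma$-degree of $F_j$. Then $F_j(g)$ is a combination of monomials with values $b>a_j$. Finitely many positive elements of $\Gamma$ satisfy no nontrivial relation with nonnegative coefficients. So by Gordan's theorem there is a $\lambda$ that is positive on all these differences $b-a_j$ and on all positive differences $v(g_i)-v(g_{i'})$. Then $F_j(\tilde g)\in t\cR$, and we get a surjection $\gr_v(R)\to\cR/t\cR$. It is bijective because $\cR_u$ is a free $\k[t]$-module of rank $\dim_\k R_u$.
\end{proof}

\section{Cutting and lifting in stages}\label{sec-stages}
This section proves Theorem \ref{th-intro-main}, in the following form.

\begin{theorem}\label{th-main}
Let $h$ be a parameter sequence of length $s$ in a multigraded domain $R$.
\begin{itemize}
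\item[(a)] If $h$ is simplicial, then $\kappa(R)\le\dim R-s+1$.
\item[(b)] If $\k$ is Hilbertian, then $\kappa(R)\le\dim R-s$.
\end{itemize}
\end{theorem}

Recall that $\k$ is \emph{Hilbertian} if every irreducible separable polynomial $P\in\k(T)[y]$ stays irreducible under infinitely many substitutions $T=a\in\k$. Number fields and finitely generated transcendental extensions of any field are Hilbertian \cite{FJ}.

Call a homogeneous element $f\neq0$ \emph{admissible} if $\p=\sqrt{fR}$ is prime and $R_\p$ is a discrete valuation ring. Lemma \ref{lem-cut} in the appendix shows that $\kappa(R)\le\kappa(R/\p)$ in this case. The difficulty is that $\delta(R/\p)$ can be larger than $\delta(R)$. The next lemma repairs this when $f$ is a binomial in the parameters.

\begin{lemma}\label{lem-lift}
Let $h$ be a parameter sequence of length $s$ in $R$, and let $I,J$ be disjoint nonempty sets of indices. Suppose that
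$$f=\prod_{i\in I}h_i-\prod_{j\in J}h_j$$
is homogeneous and admissible, and put $\bar R=R/\sqrt{fR}$. Then there is a multigraded domain $R'\supset\bar R$ with a parameter sequence $h'$, of some length $s'$, consisting of elements $w_{ij}$ for $(i,j)\in I\times J$ and the images of the $h_l$ for $l\notin I\cup J$, such that:
\begin{itemize}
\item[(1)] in $R'$ we have $h_i=\prod_{j\in J}w_{ij}$ for $i\in I$, and $h_j=\prod_{i\in I}w_{ij}$ for $j\in J$;
\item[(2)] $\dim R'-s'=\dim R-s$ and $\rho(h')=\rho(h)-1$;
\item[(3)] $\kappa(R)\le\kappa(R')$.
\end{itemize}
\end{lemma}
\begin{proof}
If the height one prime $\sqrt{fR}$ contained a factor of one of the two products, it would also contain a factor of the other. It cannot contain two parameters, so all the factors are nonzero in $\bar R$.

Fix $i_0\in I$ and $j_0\in J$. Put $I^*=I\setminus\{i_0\}$, $J^*=J\setminus\{j_0\}$ and $N=|I^*||J^*|$. For $(i,j)\in I^*\times J^*$ let $w_{ij}$ be an indeterminate of degree $(0,e_{ij})\in\Lambda\times\Z^N$. In the Laurent polynomial ring in these indeterminates over $\Frac(\bar R)$, define for $i\in I^*$ and $j\in J^*$
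$$w_{ij_0}=\frac{h_i}{\prod_{j'\in J^*}w_{ij'}},\qquad
w_{i_0j}=\frac{h_j}{\prod_{i'\in I^*}w_{i'j}},\qquad
w_{i_0j_0}=\frac{h_{i_0}}{\prod_{j'\in J^*}w_{i_0j'}}.$$
All the equations in (1) hold by definition, except the one for column $j_0$. That one follows from $f=0$, by computing the product of all entries by rows and by columns. Let $R'=\bar R[w_{ij}\mid (i,j)\in I\times J]$. It is a domain graded by $\Lambda\times\Z^N$.

Consider a monomial $w^\alpha$ with $\alpha\in\N^{I\times J}$. The coefficient of $e_{ij}$ in its degree is
$$\alpha_{ij}-\alpha_{ij_0}-\alpha_{i_0j}+\alpha_{i_0j_0}.$$
If all these coefficients vanish, then $\alpha_{ij}=\beta_i+\gamma_j$ on $I\times J$ for some integers $\beta_i,\gamma_j$. We may assume $\min\beta_i=0$, and then all $\gamma_j\ge0$. So $w^\alpha=\prod h_i^{\beta_i}\prod h_j^{\gamma_j}$ lies in $\bar R$. This proves that $\bar R$ is the part of $R'$ with degrees in $\Lambda\times\{0\}$. It also shows that a nonempty product of entries $w_{ij}$ and homogeneous nonunits of $\bar R$ never has degree $0$. By Gordan's theorem, $R'$ is a multigraded domain in our sense. Lemma \ref{lem-cut} and Lemma \ref{lem-compare}(2) now give $\kappa(R)\le\kappa(\bar R)\le\kappa(R')$, which is (3).

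We have $\dim R'=\dim R-1+N$ and $s'=s-|I|-|J|+|I||J|=s-1+N$. By (1), $R'/(h')$ is a quotient of $R/(h)$, so its dimension is at most $\dim R-s=\dim R'-s'$. By Krull's theorem $h'$ is a parameter sequence. Its degrees span $\textup{span}_\Q(\deg h)\times\Q^N$, and therefore $\rho(h')=\rho(h)-1$.
\end{proof}

Admissible elements are supplied by the theorems of Bertini and Hilbert.

\begin{lemma}\label{lem-Bertini}
Let $f_0,\dots,f_e\in R$ be nonzero homogeneous elements of the same degree that lie in no common prime of height one. Assume that $f_1/f_0,\dots,f_e/f_0$ are algebraically independent.
\begin{itemize}
\item[(1)] If $e=2$, then $f_1-af_0-bf_2$ is admissible for general $(a,b)\in\k^2$.
\item[(2)] If $e=1$ and $\k$ is Hilbertian, then $f_1-af_0$ is admissible for infinitely many $a\in\k$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $f$ for the element in question. Let $U\subset\Spec R$ be a nonempty regular open set on which $f_0$ is invertible. The ratios $f_i/f_0$ define a dominant morphism $\phi:U\to\A^e$. The complement of $U$ contains finitely many prime divisors, and each of them lies in $V(f)$ only when the coefficients lie in a proper affine subspace of $\k^e$. Since $V(f)$ has pure codimension one, it is enough to make $U\cap V(f)$ irreducible.

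(1) Let $U'$ be an irreducible component of $U_{\bar\k}$. It maps onto $U$. By \cite[Th\'eor\`eme 6.3]{Jou}, the preimage of a general line under the dominant morphism $U'\to\A^2_{\bar\k}$ is irreducible. As $\k$ is infinite, this applies to a general line defined over $\k$. The image of that preimage in $U$ is $U\cap V(f)$.

(2) Write the separable closure of $\k(\phi)$ in $\k(U)$ as $\k(\phi)[y]/(P)$ with $P$ monic. The polynomial $P$ defines an integral curve $C$ that is finite over an open subset of $\A^1$. After shrinking $U$, the map $\phi$ factors through a morphism $U\to C$ with geometrically irreducible generic fiber. All but finitely many of its fibers are then irreducible \cite[9.7.7]{EGA}. For infinitely many $a$ the polynomial $P(a,y)$ is irreducible, so that $C$ has exactly one point over $a$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Both parts are proved by induction on $\rho=\rho(h)$, for all multigraded domains at once.

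(b) If $\rho=0$, use \eqref{equ-trivial}. Otherwise there is a relation $\sum_{i\in I}c_i\deg h_i=\sum_{j\in J}c_j\deg h_j$ with positive integer coefficients and with $I,J$ disjoint. Both sets are nonempty because the grading is positive. After replacing the $h_i$ by powers, we may assume that all coefficients are $1$. By Section \ref{subsec-param}, the elements $f_1=\prod_Ih_i$ and $f_0=\prod_Jh_j$ satisfy the hypotheses of Lemma \ref{lem-Bertini}. Choose $a\neq0$ with $f_1-af_0$ admissible, and absorb $a$ into one of the $h_j$. Lemma \ref{lem-lift} and induction give
$$\kappa(R)\le\kappa(R')\le\dim R'-s'=\dim R-s.$$

(a) If $\rho\le1$, use \eqref{equ-trivial}. Suppose $\rho\ge2$. Write $h=(x_1,\dots,x_q,z_1,\dots,z_\rho)$, where the $\deg x_i$ are linearly independent and generate a cone containing all the $\deg z_l$. After replacing $z_1,z_2$ by powers, there are monomials $m_1,m_2$ in the $x_i$ with $\deg m_l=\deg z_l$. Write $m_1=gp_1$ and $m_2=gp_2$, where $g,p_1,p_2$ are monomials and $p_1,p_2$ have no variable in common. Put
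$$f_0=gp_1p_2,\qquad f_1=z_1p_2,\qquad f_2=z_2p_1.$$
The monomials $f_1,f_2$ involve disjoint sets of parameters, and the ratios $f_l/f_0=z_l/m_l$ are algebraically independent. By Lemma \ref{lem-Bertini},
$$f=(z_1-am_1)p_2-bz_2p_1$$
is admissible for some $a$ and some $b\neq0$. Replace $z_1$ by $z_1-am_1$ and $z_2$ by $bz_2$, which does not change the ideal $(h)$. Then replace each $x_i$ occurring in $p_1$ or $p_2$ by the power with which it occurs. The new parameter sequence has the same cone of degrees, and $f=z_1p_2-z_2p_1$ has the form required by Lemma \ref{lem-lift}. Let $R'$ and $h'$ be given by that lemma. To complete the induction, it remains to check that $h'$ is simplicial.

The rows of the matrix $(w_{ij})$ are indexed by $z_1$ and the factors of $p_2$. The columns are indexed by $z_2$ and the factors of $p_1$. Let $w$ be the entry in row $z_1$ and column $z_2$. Let $W'$ be the product of the other entries of that row, and let $W$ be the product of the entries outside that row and that column. Then $z_1=wW'$ and $p_1=WW'$, so
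$$\deg w=\deg z_1-\deg p_1+\deg W=\deg g+\deg W.$$
Now $\deg g$ lies in the cone generated by the $\deg x_i$, and each $x_i$ is either a member of $h'$ or a product of entries other than $w$. Hence the degrees of $w,z_3,\dots,z_\rho$ lie in the cone generated by the degrees of the other $s'-(\rho-1)$ members of $h'$. Since $\rho(h')=\rho-1$, this number equals the dimension of the cone. So the cone is simplicial.
\end{proof}

\section{Multiprojective case}\label{sec-multiproj}
A pointed cone of dimension at most two is simplicial, so Corollary \ref{cor-intro}(i) is immediate from Theorem \ref{th-main}(a). Case (ii) follows from the next proposition, in which we keep the notation of the corollary.

\begin{prop}\label{prop-delta}
Let $R$ be a multigraded domain that is a finite $\Z^r$-graded extension of the multihomogeneous coordinate ring $A$ of $Y$. Then $\delta(R)=n-\sum d_i$, and this value is attained by a simplicial parameter sequence.
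\end{prop}
\begin{proof}
We have $\dim R=\dim A=n+r$. For $I\subset\{1,\dots,r\}$ let $n_I$ be the dimension of the projection of $Y$ to the factors indexed by $I$. Submodularity of transcendence degree gives $n_{I\cup\{i\}}-n_I\ge d_i$ for $i\notin I$. Hence $n-n_I\ge\sum_{i\notin I}d_i$.

Let $Z_I\subset\Spec A$ be the set of points at which $A_{e_i}$ vanishes exactly for $i\notin I$. It is open in the spectrum of the subalgebra generated by the $A_{e_i}$ with $i\in I$, regarded as a quotient of $A$. So $\dim Z_I=n_I+|I|$. Choose $d_i+1$ general elements of $A_{e_i}$ for each $i$. For $i\in I$ the space $A_{e_i}$ has no base point on $Z_I$. So the common zero set of the chosen elements in $Z_I$ has dimension at most
$$n_I-\sum_{i\in I}d_i\le n-\sum_{i=1}^rd_i.$$
These $r+\sum d_i$ elements therefore form a simplicial parameter sequence in $A$, and hence in $R$.

Conversely, by integrality all degrees of $R$ lie in $\N^r$. The prime $\q_i=\bigoplus_{u_i>0}R_u$ lies over the ideal generated by $A_{e_i}$, so it has height $d_i+1$. Each member of a parameter sequence lies in some $\q_i$. So the length of the sequence is at most $\sum(d_i+1)$.
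\end{proof}

\section{Lower bounds and the Cox ring case}\label{sec-lower}
In this section $\k$ contains $\C$. Let $Y$ be a smooth complex projective variety of dimension $n$, and let $L_1,\dots,L_r$ be globally generated line bundles with ample tensor product. Put
$$L_u=L_1^{u_1}\otimes\dots\otimes L_r^{u_r},\qquad S=S(Y;L_1,\dots,L_r)=\bigoplus_{u\in\N^r}H^0(Y,L_u).$$
The ring $S$ is a normal domain, finite over the subalgebra generated in the degrees $e_i$. So Proposition \ref{prop-delta} applies to it.

We need lower bounds that add up under tensor products. We therefore fix an arbitrary multigraded domain $B$ over $\k$, and a finite valuation $v$ on the domain $R=B\otimes_\C S$ with its product grading. By Lemma \ref{lem-compare}(2), the restriction $v|_B$ is finite and
$$\gamma=\corank v-\corank(v|_B)\ge0.$$

\subsection{Models over a discrete valuation ring}

\begin{lemma}\label{lem-model}
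There is a discrete valuation ring $O$, essentially of finite type over $\k$, with uniformizer $t$, fraction field $E$ and residue field $F$, together with a finitely generated graded $O$-subalgebra $\cS\subset E\otimes_\C S$ and a point $\xi\in Y_F$, such that:
\begin{itemize}
\item[(1)] $\cS_0=O$, $\cS[t^{-1}]=E\otimes_\C S$, and $\cS/t\cS$ is a domain;
\item[(2)] for each $u\in\Z_{>0}^r$, the birational map $\cY_u=\Proj\bigoplus_m\cS_{mu}\dashrightarrow Y_O$ is defined at the generic point of the special fiber and sends it to $\xi$;
\item[(3)] the closure of $\xi$ in $Y_F$ has dimension at most $\gamma$.
\end{itemize}
If $B=\k$, then $F=\k$.
\end{lemma}
\begin{proof}
Choose a basis $\sigma_0,\dots,\sigma_N$ of the sections of some very ample $L_u$, with $v(\sigma_0)$ minimal among the $v(\sigma_i)$. Apply Lemma \ref{lem-Rees} to a Khovanskii basis that contains the $\sigma_i$. Let $\cB$ be the part of $\cR$ of degree $0$ for the $\Z^r$-grading. It is finitely generated, and $\cB/t\cB=\gr_v(B)$ is a domain. So $O=\cB_{(t)}$ is a discrete valuation ring with residue field $F=\Frac(\gr_v(B))$. Put $\cS=\cR\otimes_{\cB}O$. Then $\cS/t\cS$ is a localization of $\gr_v(R)$, and (1) follows.

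Let $\omega$ be the valuation with ring $\cS_{(t)}$, and let $\xi$ be the center of $\omega|_{E(Y)}$ on $Y_O$. Each $\cY_u$ is flat and projective over $O$, with generic fiber $Y_E$ and integral special fiber. The local ring at the generic point of that fiber is the valuation ring of $\omega|_{E(Y)}$. This gives (2).

We have $\omega(\sigma_i)=\lambda(v(\sigma_i))$. Thus the residue of $\sigma_i/\sigma_0$ is $0$ if $v(\sigma_i)>v(\sigma_0)$, and is $\bar\sigma_i/\bar\sigma_0\in K(\gr_v(R))$ otherwise. These residues generate the residue field of $\xi$ over $F$. Since $F$ contains $K(\gr_v(B))$, the transcendence degree of that field over $F$ is at most $c(\gr_v(R))-c(\gr_v(B))=\gamma$.
\end{proof}

The first obstruction extends the argument for curves in \cite[Proposition 3.2]{KMM}.

\begin{prop}\label{prop-Chow}
If $\gamma=0$, then for every $u\in\Z^r_{>0}$ the class $c_1(L_u)^n$ is a multiple of $[\xi]$ in $\CH_0(Y_F)_\Q$. Consequently these classes are all proportional in $\CH_0(Y)_\Q$.
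\end{prop}
\begin{proof}
The point $\xi$ is closed. Let $U\subset\cY_u$ be the domain of definition of $\phi:\cY_u\dashrightarrow Y_O$. It contains the generic fiber and a dense open part of the special fiber, and $\phi$ maps that part to $\xi$. Choose $m$ such that $\cS_{mu}$ embeds $\cY_u$ in a projective space over $O$. As $F$ is infinite, there are $n$ hyperplanes over $F$ that cut the special fiber in a finite subset of $U$. Lift them to $O$, and let $Z\subset\cY_u$ be their intersection. By properness, $Z$ is finite over $O$ and contained in $U$.

The generic fiber $Z_E\subset Y_E$ has class $m^nc_1(L_u)^n$. Its closure in $Y_O$ lies in the closed set $\phi(Z)$, which meets $Y_F$ only in $\xi$. So the specialization map $\CH_0(Y_E)\to\CH_0(Y_F)$ of \cite[Section 20.3]{Fulton} sends $[Z_E]$ to a multiple of $[\xi]$. That map also sends a class pulled back from $Y$ to the corresponding class on $Y_F$. This proves the first claim. The second follows because $\CH_0(Y)\to\CH_0(Y_F)$ has torsion kernel \cite[Appendix to Lecture 1]{Bloch}.
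\end{proof}

\begin{prop}\label{prop-abelian}
Let $Y$ be a simple abelian variety and $r=2$. Suppose that $L_1$ and $L_2$ are very ample and $L_2=L_1\otimes P$, where $P\in\Pic^0(Y)$ has infinite order. Then $\gamma\ge n$.
\end{prop}
\begin{proof}
Choose homogeneous generators of $\cS$ over $O$, of nonzero degrees. The rays through their degrees divide the positive quadrant into finitely many open sectors. For $u$ in one of these sectors, $\cY_u$ is covered by the charts $\Spec(\cS_{xy})_0$, where $x,y$ are generators whose degrees lie on opposite sides of $u$. So $\cY=\cY_u$ depends only on the sector. Take $u\neq u'$ in it with $u_1+u_2=u_1'+u_2'$. For sufficiently divisible $m$, both $L_{mu}$ and $L_{mu'}$ extend to line bundles on $\cY$. Hence some power $Q=P^j$ with $j\neq0$ extends to a line bundle $\mathcal Q$ on $\cY$.

The scheme $\cY$ is normal, since its generic fiber is smooth and its special fiber is reduced. Let $\mathcal W$ be the normalization of the graph of $\cY\dashrightarrow Y_O$, with projections $p:\mathcal W\to\cY$ and $q:\mathcal W\to Y_O$. Then
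$$p^*\mathcal Q\otimes q^*Q^{-1}\cong\O(D)$$
for a Cartier divisor $D$ supported on the special fiber. The special fiber of $\cY$ is integral, so after subtracting a multiple of $\textup{div}(t)$ we may assume that $D$ is $p$-exceptional. As $Q$ is numerically trivial, $D$ has degree $0$ on every curve contracted by $p$. By the negativity lemma, an exceptional divisor with this property is zero (\cite[Lemma 3.39]{KoMo}, applied after spreading out to varieties over $\k$). Thus $p^*\mathcal Q\cong q^*Q$.

Suppose that $p$ contracts a curve. Since $(p,q)$ is finite, we obtain a smooth projective curve $C$ over $\bar F$ and a nonconstant map $C\to Y_{\bar F}$ along which $Q$ becomes trivial. The homomorphism $\Pic^0(Y_{\bar F})\to\Pic^0(C)$ is nonzero and its source is simple, so its kernel is finite. This contradicts the infinite order of $Q$.

Therefore $p$ is finite and birational, hence an isomorphism. So $\cY\to Y_O$ is a surjective morphism, and $\xi$ is the generic point of $Y_F$. Lemma \ref{lem-model}(3) gives $\gamma\ge n$.
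\end{proof}

\subsection{The examples}
We use the following case of Nori's connectivity theorem (\cite[Theorem 4]{Nori}; see also \cite[Chapter 8]{Voisin}). Let $M$ be a smooth complex projective variety of dimension $n+1$ with an ample line bundle $H$, and let $e$ be sufficiently large. Let $T$ be a variety with a smooth morphism to the space of smooth members of $|eH|$, and let $\mathcal X_T\subset M\times T$ be the induced family. Then the restriction map
$$H^{2n}(M\times T,\Q)\to H^{2n}(\mathcal X_T,\Q)$$
is injective.

\begin{lemma}\label{lem-threefold}
For large $e$ there is a smooth complex hypersurface $Y=V(f)\subset\P^2\times\P^2$ of bidegree $(e,e)$, in the coordinates $x_0,x_1,x_2$ and $y_0,y_1,y_2$, such that:
\begin{itemize}
\item[(1)] the polynomials $f|_{x_0=0}$ and $f|_{x_0=y_0=0}$ are irreducible;
\item[(2)] $c_1(\O(2,1))^3$ and $c_1(\O(1,2))^3$ are not proportional in $\CH_0(Y)_\Q$.
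\end{itemize}
\end{lemma}
\begin{proof}
Let $H_1,H_2$ be the two hyperplane classes. The cycles in (2) both have degree $18e$, and their difference is $6z$, where $z=H_1^2H_2-H_1H_2^2$. So we need $z$ to have infinite order.

Let $\Sigma$ be the nonempty open set of smooth hypersurfaces satisfying (1). Let $\Omega$ be an algebraic closure of $\C(\Sigma)$, and let $Y$ be the generic hypersurface over $\Omega$. Suppose $z$ is torsion in $\CH_0(Y)$. Spreading out a rational equivalence gives a nonempty variety $T$, \'etale over $\Sigma$, such that $z$ is torsion in $\CH^3(\mathcal X_T)$. Its class in $H^6(\mathcal X_T,\Q)$ is then zero. But $z\neq0$ in $H^6(\P^2\times\P^2\times T,\Q)$, which contradicts Nori's theorem. Finally, an isomorphism of abstract fields $\Omega\cong\C$ turns $Y$ into a complex hypersurface with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-intro-sharp}]
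(1) Take a simple complex abelian variety of dimension $m$. Let $L_1$ be the cube of an ample line bundle, and let $L_2=L_1\otimes P$ with $P\in\Pic^0$ of infinite order. Both are very ample. Let $S$ be the corresponding bigraded ring and $R=\k\otimes_\C S$. Proposition \ref{prop-abelian} with $B=\k$ gives $\kappa(R)\ge m=c(R)$. In Proposition \ref{prop-delta} we have $d_1=d_2=0$, so $\delta(R)=m$.

(2) Let $C$ be a smooth complex curve of genus $2$. The line bundles $M$ of degree $5$ with $M^j\cong\O(5jp)$ for some $j>0$ and some $p\in C$ lie on countably many curves in the surface $\Pic^5(C)$. Choose $M$ outside these curves, and put $B=S(C;M)$. Then $\kappa(B)=1$, by \cite[Proposition 3.2]{KMM} or by Proposition \ref{prop-Chow}. With $S$ as in (1), let $R=B\otimes_\C S$. This is the section ring of three line bundles on the product of $C$ with the abelian variety. Proposition \ref{prop-abelian} gives $\kappa(R)\ge\kappa(B)+m=m+1=c(R)$. Here $(d_1,d_2,d_3)=(1,0,0)$, so $\delta(R)=m$.

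(3) Let $Y$ be as in Lemma \ref{lem-threefold}. By the Lefschetz theorems, $H^1(Y,\O_Y)=0$ and $\Pic(Y)$ is freely generated by $\O(1,0)$ and $\O(0,1)$. No line bundle on $\P^2\times\P^2$ has first cohomology, so the Cox ring of $Y$ is
$$S=S(Y;\O(1,0),\O(0,1))=\C[x_0,x_1,x_2,y_0,y_1,y_2]/(f).$$
The Cox ring of $Y^m$ is the complete intersection $R=S^{\otimes m}$. It is factorial because the class group of $Y^m$ is free \cite[Section 1.4]{ADHL}. All $2m$ numbers $d_i$ equal $1$, so $\delta(R)=3m-2m=m$.

By Proposition \ref{prop-Chow} and Lemma \ref{lem-threefold}(2), we have $\kappa(B\otimes_\C S)\ge\kappa(B)+1$ for every $B$. Hence $\kappa(R)\ge m$. For the reverse inequality, cut successively by $x_0$ and $y_0$ in each tensor factor. By Lemma \ref{lem-threefold}(1) every quotient along the way is a domain, so each of these elements is admissible. The last quotient has dimension $3m$ and complexity $m$. Lemma \ref{lem-cut} gives $\kappa(R)\le m$.
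\end{proof}

\begin{remark}\label{rem-PU}
When $B=\C$, the proof of Lemma \ref{lem-model} shows that $\xi$ is the center of $v$ on $Y$. Apply Proposition \ref{prop-Chow} with $r=1$ to each of $\O(2,1)$ and $\O(1,2)$ on the threefold of Lemma \ref{lem-threefold}. It follows that no full rank valuation of $\C(Y)$ has a finitely generated value semigroup for both line bundles. This is incompatible with the assertion in the preprint \cite[Section 4]{PU} that, on a smooth Mori dream space, one flag gives finitely generated semigroups for all ample line bundles. It does not decide whether the global Newton--Okounkov body can be made polyhedral.
\end{remark}

\section{Singly graded case}\label{sec-single}
In this section $\k$ is algebraically closed and $R$ is positively graded by $\Z$, with homogeneous maximal ideal $\m$. Put
$$a_i(R)=\sup\{j\mid H^i_\m(R)_j\neq0\},\qquad \reg_l(R)=\max_{i\le l}\,(a_i(R)+i).$$
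The depth of $R$ is the least $l$ with $\reg_l(R)\neq-\infty$, and $\reg R=\reg_{\dim R}(R)$. We use the same notation for $\gr_v(R)$, with the $\Z$-grading inherited from $R$.

\begin{theorem}\label{th-reg}
Let $\dim R=d+1\ge2$. There is a finite valuation $v$ of rank $d$, with values in $\Z^{d-1}$ ordered lexicographically, such that $\reg_l(\gr_v(R))=\reg_l(R)$ for all $l$.

Suppose in addition that $V\subset R_1$ is a subspace such that $\k[V]$ has finite codimension in $R$. Then $v$ can be chosen so that the initial forms of some $d+1$ elements of $V$ are a system of parameters of $\gr_v(R)$.
\end{theorem}
\begin{proof}
We use induction on $d$. For $d=1$ take $v=0$. Let $d\ge2$, let $\tilde R$ be the normalization of $R$, and put
$$R^+=\{g\in\tilde R\mid\m^Ng\subset R\text{ for some }N\}.$$
This is a graded ring. Since $\tilde R$ has depth at least $2$, the module $R^+/R\cong H^1_\m(R)$ has finite length, $R^+$ has depth at least $2$, and $H^i_\m(R^+)=H^i_\m(R)$ for $i\ge2$.

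Choose $m$ such that $R_m$ embeds $\Proj R$ in projective space, and let $x\in R_m$ be general. If $V$ is given, take $m=1$ and $x\in V$ general. By Bertini irreducibility, $V(x)\subset\Spec\tilde R$ is irreducible. Over a smooth dense open subset of $\Proj R$, the cone $\Spec\tilde R$ with its vertex removed is a product with $\G_m$. So $V(x)$ is generically reduced, by Bertini's smoothness theorem for hyperplane sections. As $\tilde R$ is normal, $x\tilde R$ is prime. Also $x$ is a nonzerodivisor on $\tilde R/R^+$, because $\m$ is not an associated prime of this module. Hence $R'=R^+/xR^+$ embeds in $\tilde R/x\tilde R$ and is a domain of dimension $d$.

Let $v'$ be the valuation on $R'$ given by induction, for the image of $V$ if $V$ is given, and put $G'=\gr_{v'}(R')$. For homogeneous $g\in R^+\setminus xR^+$ define
$$v(x^jg)=(j,v'(g\bmod x)).$$
This is a homogeneous valuation of rank $d$ on $R^+$. Its associated graded algebra is the polynomial ring $G^+=G'[\bar x]$. The rings $R$ and $R^+$ agree in large degrees, so $v$ also has rank $d$ on $R$. Let $G=\gr_v(R)\subset G^+$. The quotient $G^+/G$ has the same Hilbert function as $R^+/R$. So $G^+$ is finite over $G$, and $G$ is finitely generated by the Artin--Tate lemma. If $V$ is given, take $x$ together with lifts to $V$ of the $d$ elements found for $R'$. Their initial forms lie in $G$ and are a system of parameters of $G^+$, hence of $G$.

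It remains to compare local cohomology. The ring $G^+$ has depth at least $2$. So $H^1_\m(G)\cong G^+/G$, which gives $a_1(G)=a_1(R)$, and $a_i(G)=a_i(G^+)$ for $i\ge2$. It is therefore enough to prove $\reg_l(G^+)=\reg_l(R^+)$ for $l\geq2$. Since $G^+=G'[\bar x]$ with $\deg\bar x=m$, we have $a_i(G^+)=a_{i-1}(G')-m$. By induction,
$$\reg_l(G^+)=\reg_{l-1}(G')+1-m=\reg_{l-1}(R')+1-m.$$
On the other hand, the exact sequences
$$H^{i-1}_\m(R^+)_j\to H^{i-1}_\m(R')_j\to H^i_\m(R^+)_{j-m}\to H^i_\m(R^+)_j$$
show that
$$a_i(R^+)+m\le a_{i-1}(R')\le\max\{a_{i-1}(R^+),\ a_i(R^+)+m\}.$$
Add $i-m$ and take the maximum over $2\le i\le l$. Since $m\ge1$ and $a_1(R^+)=-\infty$, we get $\reg_{l-1}(R')+1-m=\reg_l(R^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-intro-reg}]
The claims on depth and regularity are contained in Theorem \ref{th-reg}. If $R$ is generated in degree $1$, take $V=R_1$. Then $G=\gr_v(R)$ is finite over a polynomial ring $A$ generated in degree $1$. As an $A$-module, $G$ is generated in degrees at most $\reg G=\reg R$ \cite{EG}. This proves (1). For $j\ge m\ge m_0$ it also gives $G_{j+m}=A_mG_j$, so the $m$-th Veronese subalgebra of $G$ is generated by $G_m$. Now (2) follows from Lemma \ref{lem-Rees}, applied to the $m$-th Veronese subalgebra of $R$ and a basis of $R_m$ whose initial forms are a basis of $G_m$.
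\end{proof}

\section{Appendix: A lemma on cutting by one equation}\label{sec-appendix}
The finiteness step in the following proof is \cite[Lemma 6.1(3)]{KMM}. We give a direct argument that works over any field.

\begin{lemma}\label{lem-cut}
Let $R$ be a multigraded domain, let $f\in R$ be admissible, and put $\p=\sqrt{fR}$. Then $\kappa(R)\le\kappa(R/\p)$.
\end{lemma}
\begin{proof}
Let $\ord$ be the valuation of $R_\p$, let $e=\ord(f)$, and let $G=\gr_{\ord}(R)$. This is a $(\Lambda\times\Z)$-graded domain. It contains the polynomial ring $A=(R/\p)[\bar f]$.

We first show that $G$ is finite over $A$. Let $\tilde R$ be the normalization of $R$. Every height one prime of $\tilde R$ containing $f$ lies over $\p$, and there is only one such prime because $R_\p$ is normal. Hence an element $g\in\tilde R$ with $\ord(g)\ge e$ is divisible by $f$ in $\tilde R$. It follows that $\gr_{\ord}(\tilde R)$ is generated over $A$ by its pieces of order $0,\dots,e-1$. Each of these is a finite $R/\p$-module. So $\gr_{\ord}(\tilde R)$ and its submodule $G$ are finite over $A$.

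Next we show that $K(G)=K(A)=K(R/\p)$. Let $g_1,g_2\in R$ be homogeneous of the same degree and the same order. Then $g_1/g_2$ is a unit of $R_\p$, so the homogeneous ideal $(g_2R:g_1)$ is not contained in $\p$. Thus $g_1/g_2=b_1/b_2$ with $b_1,b_2\notin\p$ homogeneous of equal degree, and $\bar g_1/\bar g_2\in K(R/\p)$.

A finite valuation on $R/\p$ extends to $A$, with the same corank, by giving $\bar f$ the value $0$. Together with Lemma \ref{lem-compare}(1), this yields
$$\kappa(G)\le\kappa(A)\le\kappa(R/\p).$$
Finally, let $w$ be a finite valuation on $G$. Define $v(g)=(\ord(g),w(\bar g))$, with the lexicographic order. This is the concatenation of \cite[Propositions 5.4 and 5.5]{KMM}. On each $R_u$ it refines the filtration by $\ord$ using the filtration by $w$ on the successive quotients, so $\gr_v(R)=\gr_w(G)$. Hence $v$ is finite with the same corank as $w$, and $\kappa(R)\le\kappa(G)$.
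\end{proof}

\begin{thebibliography}{ADHL15}

\bibitem[And13]{Anderson} D. Anderson, \emph{Okounkov bodies and toric degenerations}, Math. Ann. 356 (2013), 1183--1202.

\bibitem[AKL14]{AKL} D. Anderson, A. K\"uronya, V. Lozovanu, \emph{Okounkov bodies of finitely generated divisors}, Int. Math. Res. Not. 2014, no. 9, 2343--2355.

\bibitem[ADHL15]{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[BS87]{BS} D. Bayer, M. Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. 87 (1987), 1--11.

\bibitem[Blo10]{Bloch} S. Bloch, \emph{Lectures on algebraic cycles}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Cox95]{Cox} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem[EG84]{EG} D. Eisenbud, S. Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra 88 (1984), 89--133.

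\bibitem[FJ08]{FJ} M. Fried, M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[Ful98]{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gro66]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[IM]{IM} N. Ilten, C. Manon, \emph{Rational complexity-one $T$-varieties are well-poised}, arXiv:1704.01629.

\bibitem[IW]{IW} N. Ilten, M. Wrobel, \emph{Khovanskii-finite valuations, rational curves, and torus actions}, arXiv:1807.08780.

\bibitem[Jou83]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[KM]{KM} K. Kaveh, C. Manon, \emph{Khovanskii bases, higher rank valuations and tropical geometry}, arXiv:1610.00298.

\bibitem[KMM]{KMM} K. Kaveh, C. Manon, T. Murata, \emph{On degenerations of projective varieties to complexity-one $T$-varieties}, arXiv:1708.02698.

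\bibitem[Kol]{Kollar} J. Koll\'ar, \emph{What determines a variety?}, arXiv:2002.12424.

\bibitem[KoM98]{KoMo} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Nor93]{Nori} M. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. 111 (1993), 349--373.

\bibitem[PU]{PU} E. Postinghel, S. Urbinati, \emph{Newton-Okounkov bodies and toric degenerations of Mori dream spaces via tropical compactifications}, arXiv:1612.03861.

\bibitem[Tru01]{Trung} N. V. Trung, \emph{Gr\"obner bases, local cohomology and reduction number}, Proc. Amer. Math. Soc. 129 (2001), 9--18.

\bibitem[Voi03]{Voisin} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}
\end{document}
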